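\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathtt{Id}}
\newcommand{\DR}{\mathtt{DR}}
\newcommand{\shHom}{\underline{\operatorname{Hom}}}
\newcommand{\shEnd}{\underline{\operatorname{End}}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

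\title{Deformations of gerbes as stacks of flat sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bressler, Gorokhovsky, Nest and
Tsygan which describes the deformations of a gerbe on a $C^\infty$
manifold by a twisted DGLA of Hochschild cochains on jets. The
equivalence sends a Maurer--Cartan element to a stack of flat sections.
We also show that the deformations in the theorem must be understood to
be locally star products: flatness alone is not enough.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{bgnt1,bgnt} Bressler, Gorokhovsky, Nest and Tsygan classified
the formal deformations of a gerbe by means of Hochschild cochains
twisted by its characteristic class, and in \cite{bgnt3} they extended
the result to \'etale groupoids. Each of these proofs encodes the gerbe
by twisted matrix algebras on the nerve of a cover, forms a cosimplicial
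DGLA, and reaches the answer through a chain of quasi-isomorphisms. Here
we write down the equivalence directly.

The following is Theorem 1 of \cite{bgnt}. Its proof is completed in
Section \ref{s:proof}.

\begin{thm1}
Let $\cs$ be a twisted form of $\co_X$ on a $C^\infty$ manifold $X$.
There is an equivalence of $2$-groupoids
\[
\Phi\colon \MC^2\bigl(\fg_\DR(\cj_X)_{[\cs]}\otimes\fm_R\bigr)
\longrightarrow \Def_X(\cs)(R),
\]
natural in the commutative Artin $\C$-algebra $R$.
\end{thm1}

The notation is that of \cite{bgnt}. The manifold $X$ is paracompact,
$\co=\co_X$ is the sheaf of complex valued smooth functions, and
$\cj=\cj_X$ is the sheaf of their infinite jets, with its canonical flat
connection $\nabla$. A twisted form of $\co$ is the $\C$-linear version
of an $\co^\times$-gerbe. Its class $[\cs]$ is represented by a
$\nabla$-closed form $\omega\in\Gamma(X;\Omega^2\otimes\cj/\co)$. For any
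such representative,
\[
\fg=\fg_\DR(\cj_X)_{[\cs]}
=\Gamma\bigl(X;\Omega^\bullet\otimes\overline C^\bullet(\cj)[1]\bigr)
\]
is the DGLA of forms with values in normalized continuous $\co$-linear
Hochschild cochains, with differential $\nabla+\delta+\iota_\omega$.
Finally, $\MC^2$ is the Deligne $2$-groupoid and $\fm_R$ is the maximal
ideal of $R$.

The meaning of $\Def_X(\cs)$ needs care. Its objects are the flat
deformations which are \emph{locally star products}, that is, whose
sheaves of endomorphisms are locally $\co\otimes R$ as sheaves of
$R$-modules. This is the class considered in \cite{bgnt1}, and the class
to which the proof in \cite{bgnt} applies. The definition in
\cite[\S6.1]{bgnt} asks only for flatness, and Proposition 6.3 there,
stated without proof, asserts that this makes no difference. In
\ref{ss:example} we show that it does: with flatness alone the theorem is
false, already for $X=\mathbb R$. The condition therefore cannot be
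dropped. As a functor to all flat deformations $\Phi$ is fully faithful,
and Theorem 1 determines its essential image.

The idea of the proof is as follows. A Maurer--Cartan element is a
product $*$ on $\cj\otimes R$, a connection $D$ and a curvature form $K$.
Let $(c_{ijk},A_{ij},B_i)$ be a cocycle for the gerbe with a connective
structure and a curving. The objects and the morphisms of the deformed
stack are the solutions $a$ and $f$ of
\[
K+Da+a*a=B_i,\qquad Df+a*f-f*b+A_{ij}f=0,
\]
and the composition is $c_{ijk}\,f*f'$. The formal Poincar\'e lemma and
Peetre's theorem show that this construction is locally an equivalence.
It is then a global equivalence, because a gauge transformation over
$V_1\cap V_2$ is a product of one over $V_1$ and one over $V_2$. We use no
matrix algebras or cosimplicial objects, and neither the invariance of
$\MC^2$ under quasi-isomorphisms nor the descent theorems for Deligne
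groupoids of \cite{Hin,bgnt1,Yek}.

Several ingredients are borrowed. The reading of a Maurer--Cartan element
as a triple $(*,D,K)$ is due to Kontsevich \cite[A.2]{Kon} and, in the
presence of a $3$-form, to \v Severa \cite{Sev}, who builds a stack from
such a family by parallel transport along a triangulation. Theirs is the
closest earlier construction to $\Phi$. Curved algebras and their twists
go back to Positselski \cite{Pos}. They are used for gerbes on symplectic
manifolds in \cite{bgnt1}, and the twist appears as a conjugation of
differentials in \cite{bgnt2,bgnt}. Correcting a connection by a $1$-form
and passing to flat sections is Fedosov's method \cite{Fed}, applied to
jets in \cite{CFT}. The gluing argument is modelled on the triviality of
torsors under soft groups \cite{DD}. What we add is the definition of the
whole $2$-functor by the two equations above, the direct proof that it is
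an equivalence, and the example in \ref{ss:example}.

Section \ref{s:prel} collects elementary facts about jets and covers.
Section \ref{s:deligne} describes the Deligne $2$-groupoid of $\fg$, and
Section \ref{s:def} fixes the definitions concerning stacks. The functor
$\Phi$ is constructed in Section \ref{s:flat} and shown to be an
equivalence in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prel}

Artin algebras are local, with residue field $\C$. We fix one, $R$, and
write $\fm=\fm_R$ and $E_R=E\otimes_\C R$. The reduction of $f$ modulo
$\fm$ is $\bar f$. Every induction on the powers $\fm^r$ below terminates
because $\fm$ is nilpotent.

\subsection{Jets and cochains}
We have the jet map $j^\infty\colon\co\to\cj$, the projection
$p\colon\cj\to\co$ with kernel $\cj_0$, and the inclusion
$\co=\co\cdot1\subset\cj$. Sections of
$\Omega^\bullet\cdot 1\subset\Omega^\bullet\otimes\cj$ are called
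\emph{scalar}; on them $\nabla=d$. Let $C^n$ be the sheaf of continuous
$\co$-multilinear maps $\cj^{\times n}\to\cj$. Let $\overline C^n$ be the
subsheaf of normalized ones, which vanish if some argument is $1$.

In a chart with coordinates $x$ we have $\cj=\co[[y]]$, the jet
$j^\infty f$ is the Taylor series of $f(x+y)$, and
\[
\nabla=d_x-\partial,\qquad \partial=\sum_k dx^k\,\partial/\partial y^k .
\]
Continuity of a cochain $P$ means that each coefficient of
$P(f_1,\dots,f_n)$ depends locally on finitely many coefficients of the
arguments. By induction on $|\nu|$, such a $P$ is uniquely a series
$\sum_\nu y^\nu P_\nu$, where each $P_\nu$ is a polydifferential operator
in $\partial/\partial y$ with coefficients in $\co$, locally of finite
order. It is normalized if and only if all $P_\nu$ are. The connection
acts on the coefficients of $P$ by the same formula $d_x-\partial$.

The next lemma is the standard formal Poincar\'e lemma.

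\begin{lemma}\label{poincare}
Let $U$ be an open subset of a chart, and let $E$ be $C^n$ or
$\overline C^n$.
\begin{enumerate}
\item The complex $(\Gamma(U;\Omega^\bullet\otimes E),\nabla)$ is exact
in positive degrees.
\item Each polydifferential operator $T$ determines a flat cochain
$j^\infty T$ with
\[
(j^\infty T)(j^\infty f_1,\dots,j^\infty f_n)=j^\infty(T(f_1,\dots,f_n)).
\]
Every flat cochain arises from a unique $T$, and $j^\infty T$ is
normalized if and only if $T$ is.
\item A cochain which vanishes on jets of functions is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\eta$ be a closed form of positive degree whose lowest term has
degree $r$ in $y$. This term is $\partial$-closed. By the polynomial
Poincar\'e lemma it equals $\partial\zeta$, with $\zeta$ of degree $r+1$
in $y$. Then $\eta+\nabla\zeta$ is closed and starts in degree at least
$r+1$. Repeating gives a $y$-adically convergent primitive.

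(2) The equation $\nabla P=0$ says that
$P_\nu=\partial_x^\nu P_0/\nu!$ for all $\nu$. Thus $P$ is obtained from
an operator $T$ by replacing each coefficient $t(x)$ by the Taylor series
of $t(x+y)$, and $\partial/\partial x$ by $\partial/\partial y$.

(3) The $\co$-span of the jets of functions contains the dense subsheaf
$\co[y]$.
\end{proof}

\begin{cor}\label{flatconn}
Let $U$ be as above, and let
$D\in\nabla+\Gamma(U;\Omega^1\otimes C^1)\otimes\fm$ be a flat connection
on $\cj_R$. Then $\psi D\psi^{-1}=\nabla$ for some
$\psi\in\id+\Gamma(U;C^1)\otimes\fm$. If $D1=0$, we can take $\psi(1)=1$.
\end{cor}

\begin{proof}
Suppose $D=\nabla+\eta$ with $\eta\equiv0$ modulo $\fm^r$. Flatness gives
$\nabla\eta\equiv0$ modulo $\fm^{r+1}$. Hence $\eta\equiv\nabla\xi$ modulo
$\fm^{r+1}$ for some $\xi\in\Gamma(U;C^1)\otimes\fm^r$, normalized if
$\eta$ is. Conjugation by $\id+\xi$ makes $D\equiv\nabla$ modulo
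$\fm^{r+1}$.
\end{proof}

We quote one classical result, for $n=1$ and $n=2$.

\begin{thm}[Peetre \cite{Pee}; Cahen, Gutt, De Wilde \cite{CGD}]
\label{peetre}
Every $\C$-multilinear morphism of sheaves $\co^{\times n}\to\co$ is
locally a polydifferential operator.
\end{thm}

\subsection{Covers}
The first lemma is a form of the usual Mayer--Vietoris induction, cf.\
\cite[V.9]{Bre}.

\begin{lemma}\label{patch}
Let $\mathcal V$ be an open cover of a paracompact manifold $U$. Suppose
that $\mathcal V$ is closed under passing to open subsets, under disjoint
unions, and under unions of two members. Then $U\in\mathcal V$.
\end{lemma}

\begin{proof}
We may assume that $U$ is connected, and choose a proper continuous
$\rho\colon U\to[0,\infty)$. The sets $W_n=\rho^{-1}(n-1,n+1)$ are
relatively compact, so they belong to $\mathcal V$. Now $U$ is the union
of the two disjoint unions $\bigcup W_{2n}$ and $\bigcup W_{2n+1}$.
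\end{proof}

\begin{lemma}\label{factor}
Let $E$ be an $\co$-module such that $E_R$ is a sheaf of Lie algebras
over $R$, and put $G=\exp(E\otimes\fm)$. For open sets $V_1,V_2$, every
$g\in G(V_1\cap V_2)$ has the form $g_2^{-1}g_1$ with $g_k\in G(V_k)$.
\end{lemma}

\begin{proof}
Suppose $g=\exp t$ with $t\equiv0$ modulo $\fm^r$. By a partition of
unity on $V_1\cup V_2$ we can write $t=t_1+t_2$, with
$t_k\in E(V_k)\otimes\fm^r$. Then $e^{-t_2}g\,e^{-t_1}\equiv1$ modulo
$\fm^{r+1}$, and we repeat.
\end{proof}

\section{Deligne $2$-groupoid and curved algebras}\label{s:deligne}

This section makes $\MC^2(\fg\otimes\fm)$ explicit. Everything in it
applies equally over any open subset of $X$.

\subsection{Deligne $2$-groupoid}
We recall the definition from \cite{Get}. Let $(\mathfrak h,d)$ be a
nilpotent DGLA in degrees $\geq-1$. The objects of $\MC^2(\mathfrak h)$
are the $\gamma\in\mathfrak h^1$ with $d\gamma+\frac12[\gamma,\gamma]=0$.
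A $1$-morphism $\gamma\to\gamma'$ is an element $g\in\exp\mathfrak h^0$
with $\Ad_g(d+\gamma)=d+\gamma'$. The bracket $[s,dt+[\gamma',t]]$ makes
$\mathfrak h^{-1}$ a Lie algebra. Each element $u=\exp t$ of its group is
a $2$-morphism
\[
g\Rightarrow u\cdot g:=\exp(dt+[\gamma',t])\,g .
\]
Vertical composition is the group law. The horizontal composite of
$u_1\colon g_1\Rightarrow g_1'$ and $u_2\colon g_2\Rightarrow g_2'$ is
$u_2\Ad_{g_2}(u_1)\colon g_2g_1\Rightarrow g_2'g_1'$.

\subsection{Curved algebras}
Lift $\omega$ to $\tilde\omega\in\Gamma(X;\Omega^2\otimes\cj)$. The
$3$-form $H=-\nabla\tilde\omega$ is scalar. Let $m$ be the product of
$\cj$, so that $\delta=[m,\cdot\,]$ and
$\iota_\omega=[\tilde\omega,\cdot\,]$. Our signs for the Gerstenhaber
bracket are $[\mu,t]=\mu(t,\cdot)-\mu(\cdot,t)$ and $[\xi,t]=\xi(t)$ for
$\mu\in C^2$, $\xi\in C^1$, $t\in C^0$. Brackets and products extend to
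forms by the Koszul rule.

\begin{definition}
A \emph{curved algebra} is a triple $Q=(*,D,K)$ of sections
\[
*\in m+\overline C^2\otimes\fm,\qquad
D\in\nabla+\Omega^1\otimes\overline C^1\otimes\fm,\qquad
K\in\Omega^2\otimes\cj_R
\]
such that
\begin{equation}\label{curved}
*\text{ is associative},\quad D\text{ is a derivation of }*,\quad
D^2=\ad K,\quad DK=H .
\end{equation}
Here $\ad$ denotes the graded commutator for $*$.
\end{definition}

Normalization means that $1$ is the unit for $*$ and that $D1=0$. So
scalar forms are graded central, and $D=d$ on them.

There are two ways to change $Q$. An operator
$\phi\in\id+\overline C^1\otimes\fm$, which necessarily fixes scalars,
transports it to a curved algebra $\phi_*Q$. A form
$a\in\Omega^1\otimes\cj_R$ twists it to
\[
Q^a=(*,D_a,K_a),\qquad D_a=D+\ad a,\qquad K_a=K+Da+a*a .
\]
By the usual curvature formula and Bianchi identity, $Q^a$ satisfies
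\eqref{curved}, and $(Q^a)^b=Q^{a+b}$. Since $m$ is commutative, we have
$D_a\equiv\nabla$ and $K_a\equiv\bar K+\nabla\bar a$ modulo $\fm$.

\begin{lemma}\label{dictionary}
The $2$-groupoid $\MC^2(\fg\otimes\fm)$ has the following description.
\begin{enumerate}
\item Its objects are the curved algebras with $\bar K=-\tilde\omega$.
\item The group $\exp(\fg^0\otimes\fm)$ consists of the pairs
$g=(\phi,\alpha)$ with $\phi\in\id+\overline C^1\otimes\fm$ and
$\alpha\in\Omega^1\otimes\cj\otimes\fm$. They compose as the affine maps
$g(a)=\phi(a)-\alpha$ of $\Omega^1\otimes\cj_R$, and for every $a$
\begin{equation}\label{gauge}
(gQ)^{g(a)}=\phi_*(Q^a).
\end{equation}
\item Let $g,g'\colon Q\to Q'=(*,D',K')$ have linear parts $\phi,\phi'$.
A $2$-morphism $g\Rightarrow g'$ is an element $u\in1+\cj\otimes\fm$ such
that, for all $f$ and $a$,
\begin{equation}\label{two}
\phi'(f)*u=u*\phi(f),\qquad D'u+g'(a)*u-u*g(a)=0 .
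\end{equation}
Vertical composition is the product $*$, and horizontal composition is
$u_2*\phi_2(u_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differential of $\fg$ is the bracket with
$q_0=m+\nabla+\tilde\omega$, and $\frac12[q_0,q_0]=-H$. For
$\gamma\in\fg^1\otimes\fm$, decompose $q=q_0+\gamma$ by form degree as
$q=\mu+D-K$, and write $*$ for $\mu$. The Maurer--Cartan equation reads
$\frac12[q,q]=-H$. Its components of form degree $0,1,2,3$ are the four
conditions \eqref{curved}.

(2) The Lie algebra $\fg^0$ is the semidirect product of
$\Gamma(X;\overline C^1)$ and the abelian ideal
$\Gamma(X;\Omega^1\otimes\cj)$. Its element $\xi+\alpha$ acts on $1$-forms
by the affine vector field $a\mapsto\xi(a)-\alpha$. Each group element is
uniquely $e^\alpha\phi$ with $\phi=e^\xi$, and $\phi$ acts on $Q$ by
transport. Moreover,
\[
[\alpha,q]=\ad\alpha-D\alpha,\qquad [\alpha,[\alpha,q]]=-2\,\alpha*\alpha,
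\]
and the next bracket vanishes. So $e^\alpha Q=Q^\alpha$ and
$gQ=(\phi_*Q)^\alpha$, which gives \eqref{gauge}.

(3) For $t\in\cj\otimes\fm$ we have $[q',t]=\ad t+D't$. The bracket on
$\fg^{-1}\otimes\fm$ is thus $[s,[q',t]]=s*t-t*s$, and its group is
$(1+\cj\otimes\fm,*)$. The vector field $a\mapsto(\ad t)a-D't$ attached to
$[q',t]$ is the derivative of the group action
$a\mapsto u*a*u^{-1}-D'u*u^{-1}$. Hence $g'=u\cdot g$ means \eqref{two}.
Finally, $\Ad_{g_2}$ acts on $\fg^{-1}\otimes\fm$ by $\phi_2$.
\end{proof}

\section{Deformations of algebroid stacks}\label{s:def}

Here we define $\Def_X(\cs)$, explain why flatness is not enough, and
choose cocycles for $\cs$.

\subsection{Deformations}
An \emph{algebroid stack} is a linear stack which is locally nonempty and
in which any two objects are locally isomorphic. If it has an object $M$
over $U$, then over $U$ it is the stack associated to the prestack with
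one object and endomorphisms $\shEnd(M)$. The universal property of the
associated stack \cite[II.2]{Gir} therefore gives the following.

\begin{itemize}
\item[(A)] An object $N$ of another linear stack and a homomorphism
$\shEnd(M)\to\shEnd(N)$ extend to a linear functor with $M\mapsto N$.
Natural transformations $F\Rightarrow F'$ of linear functors correspond
bijectively to morphisms $FM\to F'M$ which intertwine the two actions of
$\shEnd(M)$.
\end{itemize}

A \emph{twisted form} $\cs$ of $\co$ is a $\C$-linear algebroid stack
whose sheaves of endomorphisms are locally isomorphic to $\co$. These
isomorphisms are unique, since the sheaf of $\C$-algebras $\co$ has no
nontrivial automorphisms. In particular $\cs$ is $\co$-linear.

\begin{definition}
A \emph{flat deformation} of $\cs$ over $R$ is an $R$-linear stack $\cc$
with $R$-flat sheaves of morphisms, together with a locally essentially
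surjective functor $\varpi\colon\cc\to\cs$ which induces isomorphisms
\[
\shHom(M,N)\otimes_R\C\cong\shHom(\varpi M,\varpi N).
\]
A $1$-morphism $(\cc,\varpi)\to(\cc',\varpi')$ is an $R$-linear functor
$F$ with an isomorphism $\theta\colon\varpi'F\Rightarrow\varpi$. A
$2$-morphism $(F,\theta)\Rightarrow(F',\theta')$ is a natural
transformation $\kappa$ with $\theta'\circ\varpi'\kappa=\theta$.

We let $\Def_X(\cs)(R)$ be the full sub-$2$-category of those flat
deformations for which each map $\varpi\colon\shEnd(M)\to\co$ locally has
a section as a map of sheaves of $\C$-vector spaces.
\end{definition}

A \emph{star product} is an associative $R$-bilinear product $\star$ on
$\co_R$ which is bidifferential, has unit $1$, and reduces to the usual
product modulo $\fm$.

\begin{lemma}\label{lift}
\begin{enumerate}
\item In a flat deformation $\cc$, every isomorphism
$\varpi M\to\varpi N$ lifts locally to an isomorphism $M\to N$. Hence
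$\cc$ is an algebroid stack. All $1$-morphisms of flat deformations are
equivalences, and all $2$-morphisms are invertible.
\item If $\cc\in\Def_X(\cs)(R)$, then $\shEnd(M)$ is locally isomorphic
to some $(\co_R,\star)$, compatibly with the maps to $\co$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\varpi(s)$ is invertible, then so is $s$. Indeed, the composites
of $s$ with a local lift of the inverse are identities modulo a nilpotent
ideal. This gives the lifting property, the invertibility of
$2$-morphisms, and the local essential surjectivity of $1$-morphisms. The
latter are fully faithful because a map of flat $R$-modules which is
bijective modulo $\fm$ is bijective.

(2) Take a local section $s$, and arrange $s(1)=1$ by replacing $s(f)$
with $s(f)s(1)^{-1}$. Its $R$-linear extension $\co_R\to\shEnd(M)$ is
bijective modulo $\fm$, hence bijective. The transported product is
bidifferential by Theorem \ref{peetre}.
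\end{proof}

\subsection{Flatness is not enough}\label{ss:example}
This subsection is not used in the proof of Theorem 1. Let $X=\mathbb R$,
let $\cs$ be trivial, and let $R=\C[\epsilon]/(\epsilon^2)$.

\begin{prop}
The $2$-groupoid $\MC^2(\fg\otimes\fm)$ is connected, but the
$2$-groupoid of all flat deformations of $\cs$ over $R$ is not.
\end{prop}

\begin{proof}
Here $\omega=0$. The components of $\MC^2(\fg\otimes\fm)$ form the space
$H^1(\fg)$, which by Lemma \ref{poincare} is the second cohomology of the
polydifferential Hochschild complex. This is the space of bivector fields
\cite{CGD}, so it vanishes.

For a section $h$ of $\co[1/x]$ near $0$, let $\hat h\in\C((x))$ be its
Laurent expansion. The section is smooth exactly when
$\hat h\in\C[[x]]$. Since $e^x$ is transcendental over $\C(x)$, the field
$\C((x))$ has a derivation $\vartheta$ which kills $\C(x)$ and satisfies
$\vartheta(e^x)=1/x$. Put
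\[
\ca=\{\,f+\epsilon h\in\co\oplus\epsilon\,\co[1/x]\ :\
\hat h-\vartheta(\hat f)\in\C[[x]]\,\},
\]
with no condition away from $0$. By the Leibniz rule $\ca$ is a sheaf of
$R$-algebras. It maps onto $\co$: given $f$, take for $h$ the polar part
of $\vartheta(\hat f)$. The kernel of this map is
$\epsilon\co=\epsilon\ca$, which is also the annihilator of $\epsilon$.
So $\ca$ is flat over $R$, and the stack associated to it is a flat
deformation of $\cs$.

If this deformation were trivial, then near $0$ the map $\ca\to\co$ would
have an algebra section $f\mapsto f+\epsilon\xi(f)$, where
$\xi\colon\co\to\co[1/x]$ is a derivation. Away from $0$ a derivation is
a vector field, so $\xi(f)=\xi(x)f'$. As $\vartheta(x)=0$, the section
$\xi(x)$ is smooth. Then $\xi(e^x)$ is smooth, which contradicts
$\vartheta(e^x)=1/x$.
\end{proof}

\subsection{The class of a twisted form}
Choose a good cover $\{U_i\}$ of $X$ by charts, fine enough that there
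are objects $L_i\in\cs(U_i)$. Choose isomorphisms
$e_{ij}\colon L_j\to L_i$ on the intersections, with $e_{ii}=\id$. The
equation $e_{ij}e_{jk}=c_{ijk}e_{ik}$ defines a cocycle $c$ with values
in $\co^\times$, and $c_{iij}=c_{ijj}=1$.

By definition $[\cs]$ is the image of the class of $c$ under the map
$j^\infty\circ\log$ from $\co^\times$ to the complex
$\Omega^\bullet\otimes\cj/\co$. Under $\cj/\co\cong\cj_0$, the image of
$c$ is the cocycle $\ell=\log(c^{-1}j^\infty c)$, and
$\nabla\ell=-d\log c$ is scalar. Since $\co$-modules have no higher
\v Cech cohomology, we can successively find $\lambda_{ij}\in\cj_0$ and
$\beta_i\in\Omega^1\otimes\cj$ with
\begin{equation}\label{zigzag}
\lambda_{ij}+\lambda_{jk}-\lambda_{ik}=\ell_{ijk},\qquad
\beta_j-\beta_i=\nabla\lambda_{ij}+A_{ij},
\end{equation}
where the $A_{ij}$ are scalar. Note that $\lambda_{ii}=0$ and $A_{ii}=0$.

Modulo scalars, the forms $\nabla\beta_i$ glue to the de Rham
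representative of $[\cs]$ given by this zigzag. After adding one global
form to all the $\beta_i$, we may assume that it is the given $\omega$.
Thus
\begin{equation}\label{beta}
\nabla\beta_i=\tilde\omega+B_i
\end{equation}
with $B_i$ scalar. Equations \eqref{zigzag} and \eqref{beta} give
\begin{equation}\label{curving}
A_{ij}+A_{jk}-A_{ik}=d\log c_{ijk},\qquad dA_{ij}=B_j-B_i,\qquad dB_i=H .
\end{equation}
These say that $A$ and $B$ are a connective structure and a curving in
the sense of \cite{Bry}.

\begin{remark}
Other sign conventions may replace $\omega$ by $-\omega$. This does not
matter. The map which reverses the arguments of an $n$-cochain and
multiplies it by $(-1)^{(n-1)(n-2)/2}$ preserves the bracket, $m$ and
$\nabla$, and it equals $-1$ on $C^0$. So it identifies the two twists.
\end{remark}

\section{The stack of flat sections}\label{s:flat}

We now define $\Phi$. The construction makes sense over any open subset
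of $X$ and commutes with restriction.

\subsection{Objects}
Let $Q=(*,D,K)$ be an object of $\MC^2(\fg\otimes\fm)$. Define an
$R$-linear prestack $\cp(Q)$ as follows.
\begin{itemize}
\item An object over $U$ is a pair $(i,a)$, where $U\subseteq U_i$ and
$a\in\Gamma(U;\Omega^1\otimes\cj_R)$ satisfies
\[
\bar a=\beta_i,\qquad K_a=B_i .
\]
\item A morphism $(j,b)\to(i,a)$ is a section $f\in\Gamma(U;\cj_R)$ with
\[
D_{ab}f:=Df+a*f-f*b+A_{ij}f=0 .
\]
\item The composite of $f\colon(j,b)\to(i,a)$ and
$f'\colon(k,b')\to(j,b)$ is $c_{ijk}\,f*f'$.
\end{itemize}
The composite is a morphism, because the Leibniz rule and \eqref{curving}
give
\[
D_{ab'}(c_{ijk}\,f*f')
=c_{ijk}\,(d\log c_{ijk}-A_{ij}-A_{jk}+A_{ik})\,f*f'=0 .
\]
Composition is associative since $c$ is a central cocycle, and the
identities are $f=1$. The formulas
\[
\varpi(i,a)=L_i|_U,\qquad \varpi(f)=p(\bar f)\,e_{ij}
\]
define a functor $\cp(Q)\to\cs$. Let $\Phi(Q)$ be the stack associated to
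$\cp(Q)$, with the induced functor $\varpi$.

\begin{prop}\label{isdef}
The category $\cp(Q)(U)$ has an object $(i,a)$ whenever
$U\subseteq U_i$, and $\Phi(Q)$ belongs to $\Def_X(\cs)(R)$.
\end{prop}

\begin{proof}
Start with $a=\beta_i$. By \eqref{beta}, the error $Z=K_a-B_i$ vanishes
modulo $\fm$. Suppose that it vanishes modulo $\fm^r$. Since
$D_aZ=H-dB_i=0$, we have $\nabla Z\equiv0$ modulo $\fm^{r+1}$. By Lemma
\ref{poincare}, $Z\equiv\nabla\alpha$ modulo $\fm^{r+1}$ for some
$\alpha\equiv0$ modulo $\fm^r$. Replacing $a$ by $a-\alpha$ makes $Z$
vanish modulo $\fm^{r+1}$. This produces an object, and it shows that
$\varpi$ is locally essentially surjective.

Now take two objects $(i,a)$ and $(j,b)$. The connection $D_{ab}$ is flat:
\[
D_{ab}^2f=K_a*f-f*K_b+dA_{ij}\,f=(B_i-B_j+dA_{ij})f=0 .
\]
By \eqref{zigzag} it reduces modulo $\fm$ to
$\nabla-\nabla\lambda_{ij}=e^{\lambda_{ij}}\circ\nabla\circ e^{-\lambda_{ij}}$,
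where the exponentials act by the product $m$. Corollary \ref{flatconn}
gives $\psi\equiv\id$ modulo $\fm$ such that
\[
\co_R\longrightarrow\ker D_{ab}=\shHom((j,b),(i,a)),\qquad
h\mapsto e^{\lambda_{ij}}\psi^{-1}(j^\infty h),
\]
is an isomorphism of sheaves of $R$-modules. Its composite with $\varpi$
is $h\mapsto\bar h\,e_{ij}$. So the sheaves of morphisms are flat, they
have the required reductions, and $\varpi$ has local sections on them.
These properties are local, so they pass to $\Phi(Q)$.
\end{proof}

\subsection{Morphisms}
A $1$-morphism $g=(\phi,\alpha)\colon Q\to Q'$ gives the functor
\[
\Phi(g)\colon\quad (i,a)\mapsto(i,g(a)),\qquad f\mapsto\phi(f).
\]
Indeed, $\phi$ is multiplicative and fixes scalars, and \eqref{gauge}
gives $K'_{g(a)}=\phi(B_i)=B_i$. It also shows that $\phi$ intertwines
$D_{ab}$ and $D'_{g(a)g(b)}$, because
\[
D_{ab}f=D_af+f*(a-b)+A_{ij}f,\qquad g(a)-g(b)=\phi(a-b).
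\]
We have $\varpi'\Phi(g)=\varpi$, and we take $\theta=\id$.

A $2$-morphism $u\colon g\Rightarrow g'$ gives the natural transformation
$\Phi(u)$ whose component at every object $(i,a)$ is $u$. The second
equation in \eqref{two} says that this component is a morphism, and the
first says that it is natural. Also $\varpi'(u)=\id$. By Lemma
\ref{dictionary}, all compositions are preserved strictly on the level of
prestacks. Passing to associated stacks, we obtain the $2$-functor $\Phi$.

\subsection{Base change}\label{ss:base}
For a homomorphism $R\to R'$, extension of scalars on $a$ and $f$ defines
a functor $\cp(Q)\otimes_RR'\to\cp(Q\otimes_RR')$ which commutes with
$\varpi$. By Lemma \ref{lift} it induces an equivalence of the associated
stacks. These functors commute with all $\Phi(g)$ and $\Phi(u)$, and with
composition of homomorphisms. Thus $\Phi$ is natural in $R$.

\section{Proof of the main theorem}\label{s:proof}

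It remains to show that $\Phi$ is an equivalence. We do this first
locally and then globally.

\subsection{The local statement}

\begin{lemma}\label{extend}
Let $M=(i,a)$ and $M'=(i,a')$ be objects over $U$ of $\cp(Q)$ and
$\cp(Q')$.
\begin{enumerate}
\item A section of $C^n_R$ which vanishes on $\shEnd(M)$ is zero.
\item Every homomorphism of sheaves of $R$-algebras
$\chi\colon\shEnd(M)\to\shEnd(M')$ which commutes with the maps to $\co$
is induced by a $1$-morphism $g\colon Q|_U\to Q'|_U$ with $g(a)=a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\shEnd(M)=\ker D_a$, where $D_a$ is flat and $D_a1=0$. By
Corollary \ref{flatconn}, after applying gauge transformations of the
form $(\psi,0)$ to $Q$ and to $Q'$, we may assume that
$D_a=D'_{a'}=\nabla$. Both sheaves of endomorphisms are then
$j^\infty(\co_R)$, and (1) follows from Lemma \ref{poincare}(3).

By Theorem \ref{peetre}, $\chi(j^\infty h)=j^\infty(Th)$ for a
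differential operator $T$ with $T\equiv\id$ modulo $\fm$ and $T1=1$. The
operator $\phi=j^\infty T$ extends $\chi$, commutes with $\nabla$ and
fixes $B_i$. It is multiplicative on $\shEnd(M)$, hence everywhere by (1).
So $\phi_*(Q^a)=(Q')^{a'}$. By \eqref{gauge}, the element
$g=(\phi,\phi(a)-a')$ takes $Q$ to $Q'$.
\end{proof}

\begin{prop}\label{local}
Over any open subset of $X$:
\begin{enumerate}
\item $\Phi$ is bijective on $2$-morphisms between given $1$-morphisms;
\item every $1$-morphism $\Phi(Q)\to\Phi(Q')$ is locally isomorphic to
some $\Phi(g)$;
\item every object of $\Def$ is locally equivalent to some $\Phi(Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On both sides the $2$-morphisms form sheaves, so we may assume that
$\cp(Q)$ has an object $M=(i,a)$. The component of $\Phi(u)$ at $M$ is
$u$, which proves injectivity.

Given $\kappa\colon\Phi(g)\Rightarrow\Phi(g')$, put $u=\kappa_M$. Then
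$\nabla\bar u=0$ and $p(\bar u)=1$, so $\bar u=1$. By naturality, the
first equation in \eqref{two} holds for $f\in\shEnd(M)$. By Lemma
\ref{extend}(1) it holds for all $f$, and therefore the left side of the
second equation does not depend on $a$. That side vanishes at our $a$,
because $u$ is a morphism. So $u$ is a $2$-morphism $g\Rightarrow g'$,
and $\Phi(u)=\kappa$ by (A).

(2) Let $(F,\theta)$ be the $1$-morphism. Near a given point, choose
objects $M=(i,a)$ and $M'=(i,a')$. By Lemma \ref{lift}(1) we can lift
$\theta_M\colon\varpi'FM\to L_i=\varpi'M'$ to an isomorphism
$s\colon FM\to M'$. The homomorphism $\chi(f)=s\circ F(f)\circ s^{-1}$
commutes with the maps to $\co$, so Lemma \ref{extend}(2) provides $g$.
By (A), $s$ extends to an isomorphism
$\kappa\colon F\Rightarrow\Phi(g)$. We have $\varpi'\kappa=\theta$
because this holds at $M$.

(3) Let $\cc$ be the deformation. Near a given point of $U_i$, choose an
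object $N$ of $\cc$ and an isomorphism $\varpi N\cong L_i$. By Lemma
\ref{lift}(2) we may identify $\shEnd(N)$ with some $(\co_R,\star)$. The
triple $(j^\infty\star,\nabla,B_i)$ is a curved algebra, by Lemma
\ref{poincare} and \eqref{curving}. Put
\[
Q=(j^\infty\star,\nabla,B_i)^{-\beta_i}.
\]
Then $\bar K=B_i-\nabla\beta_i=-\tilde\omega$, so $Q$ is a Maurer--Cartan
element. The pair $M=(i,\beta_i)$ is an object of $\cp(Q)$, and
$j^\infty$ identifies $(\co_R,\star)$ with $\shEnd(M)$, compatibly with
the maps to $\co$. By (A), this identification and the isomorphism
$\varpi N\cong L_i$ extend to a $1$-morphism $\Phi(Q)\to\cc$. It is an
equivalence by Lemma \ref{lift}(1).
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem 1]
In view of \ref{ss:base} and Proposition \ref{local}(1), it suffices to
remove the word ``locally'' from parts (2) and (3) of that proposition.
In each case, consider the open sets over which the assertion holds. They
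form a cover, which is closed under open subsets and disjoint unions. By
Lemma \ref{patch} we need only pass from two such sets $V_1,V_2$ to their
union.

\emph{$1$-morphisms.} Let $F\colon\Phi(Q)\to\Phi(Q')$ be given over an
open subset of $X$. Suppose we have isomorphisms
$\kappa_k\colon\Phi(g_k)\Rightarrow F$ over $V_k$, for $k=1,2$. Over
$V_1\cap V_2$, Proposition \ref{local}(1) gives
$\kappa_2^{-1}\kappa_1=\Phi(u)$ with $g_2=u\cdot g_1$. Apply Lemma
\ref{factor} to $\cj_R$ with the commutator of $Q'$, and write
$u=u_2^{-1}*u_1$ with $u_k$ defined on $V_k$. On $V_1\cap V_2$ we then
have
\[
u_1\cdot g_1=u_2\cdot g_2,\qquad
\kappa_1\Phi(u_1)^{-1}=\kappa_2\Phi(u_2)^{-1}.
\]
So these glue to a $1$-morphism $g\colon Q\to Q'$ and an isomorphism
$\Phi(g)\Rightarrow F$ over $V_1\cup V_2$.

\emph{Objects.} Let $\cc\in\Def_X(\cs)(R)$, and suppose we have
equivalences $F_k\colon\Phi(Q_k)\to\cc$ over $V_k$. By the previous step,
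applied to $V_1\cap V_2$, there is a $1$-morphism $g\colon Q_1\to Q_2$
over $V_1\cap V_2$ with $F_2\Phi(g)\cong F_1$. Apply Lemma \ref{factor}
to $\overline C^1\oplus(\Omega^1\otimes\cj)$, and write $g=g_2^{-1}g_1$
with $g_k$ defined on $V_k$. On $V_1\cap V_2$ we then have
\[
g_1Q_1=g_2Q_2,\qquad F_1\Phi(g_1^{-1})\cong F_2\Phi(g_2^{-1}).
\]
The equality gives a Maurer--Cartan element $Q$ over $V_1\cup V_2$. Since
$\cc$ is a stack, the two functors glue along the displayed isomorphism;
with two open sets there is no cocycle condition. Their isomorphisms
$\theta$ glue as well, because the displayed isomorphism is a
$2$-morphism of deformations. The result is a $1$-morphism
$\Phi(Q)\to\cc$ over $V_1\cup V_2$, and it is an equivalence by Lemma
\ref{lift}(1).
\end{proof}

\end{document}
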